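\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,stmaryrd}
\hideLIPIcs
\nolinenumbers

\newcommand{\RS}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\lex}{\mathsf{lex}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\wcol}{\mathsf{wcol}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{FO-Query Enumeration over SLP-Compressed Nowhere Dense Structures}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Logic and databases}
\keywords{Enumeration, first-order logic, straight-line programs, sparse graphs}

\begin{document}
\maketitle

\begin{abstract}
Lohrey, Maneth and Schmid showed that the answers to a first-order query can be enumerated with constant delay after preprocessing that is linear in the size of a straight-line program (SLP) $D$ for the input structure, provided that the structure has bounded degree and $D$ satisfies the apex condition. We remove the apex condition and go beyond bounded degree. For arbitrary SLPs we obtain constant delay after preprocessing time $\bigo(|D|)$ on every class of bounded expansion, and after time $\bigo(|D|^{1+\varepsilon})$ on every nowhere dense class. On every other class that is closed under subgraphs, the problem is $\mathsf{NP}$-hard already for one fixed sentence.
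\end{abstract}

\section{Introduction}

\emph{FO-query enumeration} asks to list, without repetition, the set $\phi(\RS)$ of all tuples that satisfy a first-order formula $\phi$ in a relational structure $\RS$. For a fixed formula and an explicitly given structure, its complexity is governed by sparsity. Constant delay is possible after linear preprocessing on classes of bounded degree~\cite{DG07,KS11} and, more generally, of bounded expansion~\cite{KS13}. The latter include planar graphs and all classes that exclude a topological minor. On the still more general nowhere dense classes, almost linear preprocessing suffices~\cite{SSV22}. We prove that these bounds remain true when the structure is compressed and time is measured in the compressed size.

\subparagraph{Query evaluation over compressed data.}
A \emph{straight-line program} (SLP) is a hyperedge replacement grammar $D$ that derives a single structure $\val(D)$, which can be exponentially larger than $D$. Each nonterminal stands for a substructure that is glued to its surroundings at its \emph{contact nodes}. The SLP is \emph{apex} if no production attaches a nonterminal to one of its own contact nodes. This is a strong restriction. It excludes even the obvious SLP for a path of length $2^n$, in which each nonterminal is the concatenation of two copies of the previous one.

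Lohrey, Maneth and Schmid~\cite{LMS25} achieve preprocessing time $f(d,|\phi|)\cdot|D|$ and delay $f(d,|\phi|)$ when $D$ is apex and $\val(D)$ has degree at most $d$. They ask whether the apex condition is needed. Some hypothesis is necessary, because model checking for fixed formulas on arbitrary SLPs is hard for every level of the polynomial hierarchy~\cite{Loh12}.

\subparagraph{Main result.}
We show that sparsity of $\val(D)$ is the only hypothesis needed. Nothing is assumed about the shape of $D$. In particular, the number of contact nodes is unbounded.

\begin{theorem}\label{thm:main}
Fix a graph class $\CC$ and an FO-formula $\phi$. Given an SLP $D$ such that the Gaifman graph of $\val(D)$ belongs to $\CC$, the set $\phi(\val(D))$ can be enumerated with constant delay after preprocessing time
\begin{enumerate}[(i)]
\item $\bigo(|D|)$, if $\CC$ has bounded expansion;
\item $\bigo(|D|^{1+\varepsilon})$ for any fixed $\varepsilon>0$, if $\CC$ is nowhere dense.
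\end{enumerate}
\end{theorem}
The bounded-degree case of (i) answers the question from~\cite{LMS25}. For classes closed under subgraphs, the range of (ii) is optimal.

\begin{theorem}\label{thm:lower}
If $\CC$ is closed under subgraphs and not nowhere dense, then there is an FO-sentence $\phi$ for which deciding $\val(D)\models\phi$ is $\mathsf{NP}$-hard on SLPs $D$ such that the Gaifman graph of $\val(D)$ belongs to $\CC$.
\end{theorem}

The algorithms for explicit structures do not transfer directly. A factor $|\val(D)|^{\varepsilon}$ can be exponential in $|D|$. Moreover, one nonterminal can occur in exponentially many different contexts, so we cannot afford to write the results of quantifier elimination into the SLP. Our proof has three steps.
\begin{enumerate}
\item We rewrite $D$ so that the order in which nodes are derived has small weak colouring numbers, where ``small'' is measured in $|D|$.
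\item We insert the nodes of each production in decreasing order and group tuples by their local types, with the nodes not yet inserted as parameters. Each nonterminal needs only an (almost) linear number of groups in its number of contact nodes.
\item We represent the groups by a circuit. Two parts of a tuple are kept apart by requiring that one of them does not weakly reach a single node determined by the other. Constraints of this form can be tabulated, which gives constant delay.
\end{enumerate}

\subparagraph{Related work.}
Graph SLPs go back to Lengauer and Wanke~\cite{LW88}. Constant-delay traversal is known for SLPs with boundedly many contact nodes~\cite{MP}. Enumeration for MSO-queries and document spanners has been studied on compressed strings~\cite{MR23,SS21} and forests~\cite{LS26}, and recently also with a prescribed output order~\cite{Loh26} and with direct access~\cite{Mun26}. For FO-queries on graph SLPs, \cite{LMS25} is the closest work and the strongest enumeration result we know of. We use its machine model and its numbering of nodes.

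For explicit structures, FO model checking is tractable on classes of bounded expansion~\cite{DKT13}, on nowhere dense classes~\cite{GKS17} and on monadically dependent graph classes~\cite{DMT26}. See~\cite{BS26} for recent extensions of~\cite{SSV22} to counting.

Several of our tools adapt known ideas. Lemma~\ref{lem:local} is a semantic form of rank-preserving locality~\cite{GKS17,GS26,DT26}, and trees of local types also drive the algorithms in~\cite{DT25,DMT26}. The proof of Lemma~\ref{lem:count} follows Pilipczuk, Siebertz and Toru\'nczyk~\cite{PST18}. Taking the least node of a ball as its centre comes from the neighbourhood covers of~\cite{GKS17}. Lemma~\ref{lem:normal} is related to the projection closure of~\cite{Dra16}. Our tables are a version of the skip pointers of~\cite{KS13,SSV22}. Enumeration from circuits appears in~\cite{ABJM17} and, with shifts, in~\cite{MR23}. Theorem~\ref{thm:lower} combines the idea behind the hardness results of~\cite{Loh12} with subdivisions. We prove the versions that we need.

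\section{General Notations}

\subsection{Relational structures and first order logic}

We write $[k]=\{1,\dots,k\}$. The signature is fixed, finite and relational, with arities at least one. Elements of a structure are called \emph{nodes}. A \emph{fact} is a relation symbol together with a tuple in that relation. Two distinct nodes are adjacent in the \emph{Gaifman graph} if they occur in a common fact, and paths always refer to this graph. For a set $X$ of nodes, $\dist_X(a,b)$ is the distance in the subgraph induced by $X$. It is $\infty$ if $a\notin X$ or $b\notin X$. For tuples we take the minimum over their entries.

A \emph{partial tuple} over $X$ is a map $t\colon I\to X$ with $\dom(t)=I\subseteq[k]$. The union of partial tuples with disjoint domains is written $t\sqcup t'$.

We fix the formula $\phi(x_1,\dots,x_k)$ and let $\nu$ be its quantifier rank. Adding a dummy variable if necessary, we assume $k\ge1$. We use the constants
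\[
K=k+\nu,\qquad \rho_q=(8K)^q,\qquad r_j=2\cdot3^{j-1}\rho_\nu,\qquad \lambda=2r_k,\qquad R=(2\nu+5)\lambda .
\]

\subsection{Sparse graph classes}

In a graph with linearly ordered nodes, $W_\ell(a)$ is the set of all $u$ such that some path of length at most $\ell$ from $a$ to $u$ has $u$ as its least node. The \emph{weak colouring number} $\wcol_\ell(G)$ is the minimum of $\max_a|W_\ell(a)|$ over all orders~\cite{KY03}. We may assume that $\CC$ is closed under subgraphs, and we take two known characterizations as definitions.
\begin{itemize}
\item $\CC$ has \emph{bounded expansion} if $\wcol_\ell$ is bounded on $\CC$ for every $\ell$~\cite{Zhu09}.
\item $\CC$ is \emph{nowhere dense} if for all $\ell$ and $\delta>0$ we have $\wcol_\ell(G)=\bigo(|V(G)|^\delta)$ on $\CC$~\cite{NO11}.
\end{itemize}
The upper bounds use one further result.

\begin{theorem}[{\cite[Theorem~4]{KRS}}]\label{thm:uqw}
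For every nowhere dense class $\CC$ and every $\ell$ there are a polynomial $f$ and a number $s$ with the following property. For every $G\in\CC$ and every set of at least $f(M)$ nodes of $G$, one can delete at most $s$ nodes from $G$ so that $M$ nodes of the set remain and have pairwise distance greater than $\ell$.
\end{theorem}

\subsection{Enumeration algorithms and the machine model}

Let $n$ be the size of the input SLP. As in~\cite{LMS25}, we use a unit-cost RAM with ordinary registers of $\bigo(\log n)$ bits and long registers of $\bigo(n)$ bits. The long registers support only addition, subtraction and comparison. We use them only for numbers of paths in the SLP and their differences. The \emph{delay} bounds the time from the end of the preprocessing to the first output, between consecutive outputs, and from the last output to termination.

To treat both parts of Theorem~\ref{thm:main} together, we call a quantity \emph{small} if it is $\bigo(1)$ in case~(i), and $\bigo(n^\delta)$ for every $\delta>0$ in case~(ii). The hidden constants may depend on $\CC$, $\phi$ and $\delta$. A fixed polynomial in small quantities is small.

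\section{Types and Tuples in Uncompressed Structures}\label{sec:types}

This section concerns a single structure $\RS$. The proofs are in Appendix~\ref{app:types}.

\subsection{Local types with parameters}

Let $X$ be a set of nodes. The nodes outside $X$ are called \emph{parameters}. The \emph{profile} of $a\in X$ is the set of all pairs $(z,\ell)$ such that $z$ is a parameter and $\ell=\dist_{X\cup\{z\}}(a,z)\le\lambda$.

Let $\bar a=(a_1,\dots,a_m)$ be a tuple of nodes and let $q\le\nu$ with $m+q\le K$. The \emph{type} $\tp^X_q(\bar a)$ consists of the following data.
\begin{description}
\item[(T1)] For each $i$: the profile of $a_i$ if $a_i\in X$, and the node $a_i$ itself otherwise.
\item[(T2)] All facts that contain an entry from $X$ and consist only of entries and parameters. Entries from $X$ are written as positions, in all possible ways.
\item[(T3)] For all $i,j$: the number $\dist_X(a_i,a_j)$, if it is at most $2\rho_q$.
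\item[(T4)] If $q>0$, for each $i$: the set $\{\tp^X_{q-1}(\bar ab):\dist_X(a_i,b)\le\rho_q\}$.
\end{description}
We write $\bar a\equiv^X_q\bar a'$ if the types are equal. Note that parameters occur in a type under their own names. Each of them is joined to an entry by a path of length at most $\rho_q+\dots+\rho_1+\lambda\le2\lambda$ whose other nodes lie in $X$.

\begin{lemma}\label{lem:local}
Let $\bar a\equiv^X_q\bar a'$. Whenever the types involved are defined, the following hold.
\begin{enumerate}[(a)]
\item Corresponding subtuples of $\bar a$ and $\bar a'$ are $\equiv_q^X$-equivalent, and $\bar a\equiv^X_{q-1}\bar a'$.
\item If $\bar b\equiv^X_q\bar b'$ and both $\dist_X(\bar a,\bar b)$ and $\dist_X(\bar a',\bar b')$ exceed $2\rho_q$, then $\bar a\bar b\equiv^X_q\bar a'\bar b'$.
\item If $q>0$, then for every node $b$ there is a node $b'$ with $\bar ab\equiv^X_{q-1}\bar a'b'$.
\item If $X\subseteq X'$, then $\bar a\equiv^{X'}_q\bar a'$.
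\item If the parameter $z$ does not occur in $\tp^X_q(\bar a)$, then $\tp^{X\cup\{z\}}_q(\bar a)=\tp^X_q(\bar a)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:count}
Let the Gaifman graph of $\RS$ belong to a nowhere dense class $\CC$, and let $P$ be a set of parameters. The number of types $\tp^X_q(\bar a)$ of tuples over $X$ in which only parameters from $P$ occur is bounded by a polynomial in $|P|$. The polynomial depends only on $\CC$ and $\phi$.
\end{lemma}

\subsection{Factorization into tight tuples}

Now let the nodes be linearly ordered. A \emph{cut} is an upward closed set $X$ of nodes. For $a\in X$, let $c^X_r(a)$ be the least node $u$ with $\dist_X(a,u)\le r$. Equivalently, it is the least node of $W_r(a)\cap X$. For all $a,b\in X$,
\begin{equation}\label{eq:cover}
\dist_X(a,b)\le r\quad\Longrightarrow\quad c^X_r(a)\in W_{2r}(b)\quad\Longrightarrow\quad\dist_X(a,b)\le3r .
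\end{equation}
The first implication follows by walking from $b$ via $a$ to $c^X_r(a)$ inside the ball around $a$. The second holds because $X$ is upward closed.

A \emph{mark} is a pair $(u,\ell)$ of a node and a number $\ell\le\lambda$. A partial tuple \emph{avoids} this mark if $u\notin W_\ell(a)$ for all its entries $a$.

Let $t$ be a partial tuple over $X$ with domain $I\ne\emptyset$. Its \emph{head} is $a=t(\min I)$. For $j\in[k]$ put
\[
N^X_j(t)=\{i\in I: c^X_{r_j}(a)\in W_{2r_j}(t(i))\}.
\]
By~\eqref{eq:cover}, we have $\min I\in N^X_1(t)\subseteq N^X_2(t)\subseteq\cdots$. We call $t$ \emph{tight} at $X$ if $|N^X_j(t)|>j$ for all $1\le j<|I|$. In that case all entries lie within $X$-distance $r_{|I|}$ of the head, again by~\eqref{eq:cover}. For tight $t$ we define
\begin{itemize}
\item its \emph{centre} $c=c^X_{r_{|I|}}(a)$ and its mark $\mu(t)=(c,2r_{|I|})$;
\item its \emph{state} of rank $q$, which is $(I,\tp^X_q(t),N^X_1(t),\dots,N^X_{|I|-1}(t))$.
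\end{itemize}

\begin{lemma}\label{lem:blocks}
Every partial tuple over a cut $X$ has exactly one factorization $t_1\sqcup\dots\sqcup t_m$ into tight tuples, called its \emph{blocks}, such that $\min\dom(t_i)<\min\dom(t_j)$ and $t_j$ avoids $\mu(t_i)$ for all $i<j$. Distinct blocks have $X$-distance greater than $2\rho_\nu$.
\end{lemma}

The next lemma describes the insertion of one node. Fix a rank $q$, let $v$ be the largest node outside the cut $X$, and let $X'=X\cup\{v\}$. The \emph{pattern} of a partial tuple $t$ over $X'$ consists of the set $t^{-1}(v)$ and the states at $X$ of the blocks of the rest of $t$.

\begin{lemma}\label{lem:step}
\begin{enumerate}[(a)]
\item If two tuples have the same pattern and one is tight at $X'$, then both are, and they have the same state at $X'$. Either both or neither have centre $v$.
\item Let $t$ be tight at $X'$. If its centre is $v$, then $v$ occurs in every state of its pattern. Otherwise $t$ is a tuple over $X$ and is tight at $X$ with the same centre.
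\item If $t$ is tight at $X$ and $v$ does not occur in its state, then $t$ is tight at $X'$ with the same state and centre.
\end{enumerate}
\end{lemma}

\section{Straight-Line Programs for Relational Structures}\label{sec:slp}

An SLP $D$ has finitely many nonterminals, including a start symbol $S$. The production of a nonterminal $A$ consists of a structure $\RS_A$, a list of $\rank(A)$ distinct \emph{contact nodes} of $\RS_A$, and a list of \emph{references} $(B,\sigma)$. Here $B$ is a nonterminal and $\sigma$ maps the contact nodes of $B$ injectively to nodes of $\RS_A$. We require $\rank(S)=0$. The references are the edges of an ordered multigraph on the nonterminals, which must be acyclic. We call it the \emph{dag} of $D$.

The structure $\val(A)$ arises from $\RS_A$ by adding, for each reference $(B,\sigma)$, a fresh copy of $\val(B)$ and identifying each contact node $z$ of that copy with $\sigma(z)$. Its contact nodes are those of $\RS_A$, and all its other nodes are \emph{inner}. We put $\val(D)=\val(S)$.

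The size $n_A$ of a production is the number of nodes of $\RS_A$, plus the total length of its facts, plus $1+\rank(B)$ for each reference $(B,\sigma)$. Then $|D|=\sum_An_A$. We assume that the $\RS_A$ are pairwise disjoint and that all nonterminals are reachable from $S$.

\subsection{Representation of nodes}

A path $p$ from $A$ to $B$ in the dag selects a copy of $\val(B)$ in $\val(A)$. It thus defines an injective homomorphism $\eta_p\colon\val(B)\to\val(A)$. Every fact that contains the image of an inner node is the image of a fact of $\val(B)$.

Let $\lex_A(p)$ be the position of $p$, counted from $0$, in the lexicographic order of all paths that start in $A$, where prefixes come first. Every inner node of $\val(A)$ equals $\eta_p(v)$ for a unique path $p$ and a unique inner node $v$ of the production in which $p$ ends. Its \emph{lex-representation} is $(\lex_A(p),v)$, and $v$ is its \emph{name}~\cite{LMS25}.

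On inner nodes, $\eta_p$ adds the \emph{offset} $\lex_A(p)$ to the first component. The first components of the images fill part of an interval that starts at this offset, has the number of paths from $B$ as its length, and is used by no other node. These lengths and the offsets of all references are computed bottom-up with $\bigo(n)$ additions.

\subsection{An ordered normal form}

Suppose that the inner nodes of every $\RS_A$ are linearly ordered. We order the inner nodes of $\val(A)$ lexicographically by their lex-representations and put the contact nodes before them. To order the contact nodes, we choose one reference $(B,\sigma)$ for each $B\ne S$ and order the contact nodes of $B$ like their $\sigma$-images. This takes linear time, top-down with one bucket sort per production. Each $\val(A)$ then has an order-preserving embedding into $\val(D)$.

From now on, cuts of $\val(A)$ contain only inner nodes. Every $\eta_p$ preserves the order of the inner nodes and maps the contact nodes below them. This gives the following \emph{translation invariance}.
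\begin{itemize}
\item For an inner node $u$ of $\val(B)$, the nodes $x$ with $\eta_p(u)\in W_\ell(x)$ are exactly the images of the nodes $y$ with $u\in W_\ell(y)$.
\item If $X'$ is a cut of $\val(A)$ and $X=\eta_p^{-1}(X')$ is a cut of $\val(B)$, then $\eta_p(X)$ is a union of connected components of $X'$. So $\eta_p$ transports types, tightness, states and centres from $X$ to $X'$, renaming the parameters.
\end{itemize}

There is an \emph{arc} of length $\ell\le R$ from an inner node $x$ to a node $z<x$ if $\ell$ is the least length of a path from $x$ to $z$ whose interior nodes are all larger than $x$. The arcs leaving $\eta_p(v)$ are the images of the arcs leaving $v$. The same holds for the facts with largest node $\eta_p(v)$.

\begin{lemma}\label{lem:normal}
In time $n$ times a small factor, one can transform $D$ into an SLP with the same dag and an isomorphic value, with ordered productions, such that the following holds for every inner node $v$ of every $\RS_A$. The number of arcs leaving $v$ is small, and they all end in $\RS_A$. These arcs and the facts with largest node $v$ are stored with $v$. A lex-representation for the new SLP can be converted in constant time into one for $D$.
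\end{lemma}

The proofs for this section are in Appendix~\ref{app:slp}. From now on we assume this normal form. Splitting a path at its successive minima shows that, in $\val(D)$ and for $\ell\le R$, the set $W_\ell(x)$ consists of the ends of the arc sequences from $x$ of total length at most $\ell$. Hence there is a small number $w$ with $|W_R(x)|\le w$ for all nodes $x$ of all structures $\val(A)$.

\subsection{Records}

We never navigate in $\val(A)$ from a bare lex-representation. Instead, nodes carry the information that we need. For $\ell\le R$, the \emph{$\ell$-record} of an inner node $x$ is the tree of all arc sequences from $x$ of total length at most $\ell$. Each arc is labelled with its end node and its position in the stored list. A sequence stops when it reaches a contact node. Records have small size.

\begin{lemma}\label{lem:records}
Each of the following can be computed in small time.
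\begin{enumerate}[(a)]
\item From a cut $X$, given by its least node, and the $\lambda$-records of a tuple over $X$: the data (T1)--(T3), the sets $N^X_j$, the centre, and the marks on inner nodes that the tuple does not avoid.
\item From the $R$-record of $x$ in $\val(B)$ and a reference $e$ from $A$ to $B$: the $R$-record of $\eta_e(x)$ in $\val(A)$.
\item From the $\ell$-record of $x$: the $(\ell-j)$-record of each inner node $u\in W_j(x)$, for $j\le\ell$.
\item From the $\ell$-record of $\eta_p(v)$ in $\val(A)$, where $v$ is an inner node of $\RS_B$ and $\ell\ge\lambda$, and the $R$-record of a node $y$ of $\val(B)$ with $v\in W_\lambda(y)$: the $(\ell-\lambda)$-record of $\eta_p(y)$.
\end{enumerate}
\end{lemma}

\section{FO-Enumeration over SLP-Compressed Nowhere Dense Structures}\label{sec:main}

We prove Theorem~\ref{thm:main} in the following form.

\begin{theorem}\label{thm:precise}
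The bounds of Theorem~\ref{thm:main} hold with all nodes output in their lex-representation for the input SLP. The enumeration phase needs no more space than the preprocessing bound. For structures of degree at most $d$, the preprocessing time is $f(d,|\phi|)\cdot|D|$ and the delay is $f(d,|\phi|)$ for a computable function $f$.
\end{theorem}

Before applying Lemma~\ref{lem:normal}, we make the Gaifman graph have diameter at most two. We add a node $*$ to $\RS_S$ and pass it as an extra contact node to all other nonterminals. With a new binary symbol $E_*$, we add the facts $E_*(*,x)$ for all nodes $x$. We restrict all variables of $\phi$ to nodes with $\neg E_*(x,x)$. This keeps the dag, the result set and the quantifier rank. It increases $|D|$ by a constant factor and all weak colouring numbers by at most one. We enlarge $\CC$ accordingly.

\subsection{Circuits and pools}

For $q=0,\dots,\nu$ in turn we build a circuit of rank $q$. Each gate $g$ belongs to a nonterminal $A$ and has a domain $\dom(g)\subseteq[k]$. It defines a set $\sem g$ of partial tuples with this domain over the inner nodes of $\val(A)$. There are five kinds of gates.
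\begin{itemize}
\item A \emph{unit} gate defines the set that contains only the empty tuple.
\item A \emph{union} gate $g_1\uplus g_2$ defines the union of two disjoint nonempty sets.
\item A \emph{shift} gate defines $\eta_e(\sem{g_1})$ for a reference $e$ to some $B$ and a gate $g_1$ of $B$. All tuples of $g_1$ must have the same profiles with respect to the set of all inner nodes of $\val(B)$.
\item An \emph{anchor} gate $(v,J,g_1)$, for an inner node $v$ of $\RS_A$, extends every tuple of $g_1$ by the value $v$ at the positions in $J$. The set $J$ is disjoint from $\dom(g_1)$ and may be empty.
\item A \emph{join} gate $g_1\ltimes g_2$ defines $\{t_1\sqcup t_2: t_1\in\sem{g_1},\ t_2\in\sem{g_2},\ t_2\text{ avoids }\mu(t_1)\}$. Here the domains of $g_1$ and $g_2$ are disjoint and nonempty, $g_1$ is a member of a pool as defined below, and $\mu$ refers to the cut of that pool.
\end{itemize}

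We traverse circuits in two modes. In \emph{mode 1}, the union and shift gates are \emph{passable}. In \emph{mode 2}, the anchor gates with $J=\emptyset$ are passable as well. An \emph{item} of $g$ is a path that starts at $g$, runs through passable gates, and ends at the first gate $h$ that is not passable. Let $o$ be the sum of the offsets on this path. The item \emph{contributes} the set $\sem h+o$, obtained by adding $o$ to the first component of every node.

The contributed sets partition $\sem g$. Hence an item is determined by the pair $(o,h)$. We number the gates and order the items lexicographically by these pairs.

A \emph{pool} for a cut $X$ of $\val(A)$ is a collection of gates of $A$ with two properties.
\begin{description}
\item[(P1)] Their sets are nonempty and partition the set of all tuples that are tight at $X$. All tuples of one gate have the same state of rank $q$, which is stored with the gate.
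\item[(P2)] Every mode-1 item $(o,h)$ of a member ends in an anchor gate. If $h$ is anchored at $v$, then all tuples contributed by the item have centre $(o,v)$.
\end{description}

\subsection{Tables}

A \emph{constraint} for a gate $g$ is a set $F$ of at most $K-|\dom(g)|$ marks on inner nodes. Let $\sem g_F$ be the set of tuples in $\sem g$ that avoid all marks in $F$. An item is \emph{live} if it contributes a tuple of $\sem g_F$.

Consider a path from $g$ through passable gates to a gate $h$, with offset $o$. Let $F-o$ arise from $F$ by subtracting $o$ from all first components and dropping the marks outside the corresponding copy. This takes constant time. We have
\begin{equation}\label{eq:shift}
(\sem h+o)\cap\sem g_F=\emptyset\qquad\text{or}\qquad(\sem h+o)\cap\sem g_F=\sem h_{F-o}+o .
\end{equation}
It suffices to check this for one shift gate. Marks inside the copy are covered by translation invariance. A path from the copy to a node outside it passes the image of a contact node. Its part before the first such image consists of larger nodes. So whether an outside mark is avoided depends only on the profiles, which all tuples of the gate share.

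Now let $g=g_1\ltimes g_2$. By (P2), all tuples contributed by a mode-1 item $(o,h)$ of $g_1$ have the same mark $\mu_{o,h}$. We call the item \emph{good} if it is live and $\sem{g_2}_{F\cup\{\mu_{o,h}\}}\ne\emptyset$. Then
\begin{equation}\label{eq:join}
\sem g_F=\biguplus_{(o,h)\text{ good}}\bigl\{(t_1+o)\sqcup t_2:\ t_1\in\sem h_{F-o},\ t_2\in\sem{g_2}_{F\cup\{\mu_{o,h}\}}\bigr\}.
\end{equation}
Note that $F\cup\{\mu_{o,h}\}$ is a constraint for $g_2$, since $g_2$ has a smaller domain than $g$.

Let $L$ be a power of two that is at least $kw$ times the largest number of anchor gates at a single node. We will see that $L$ can be chosen small. We claim that
\begin{equation}\label{eq:holes}
\text{if }\sem{g_2}_F\ne\emptyset\text{, then at most $L$ live items of $g_1$ are not good.}
\end{equation}
Indeed, fix $t_2\in\sem{g_2}_F$. The centre of a live item that is not good lies in $W_\lambda(a)$ for an entry $a$ of $t_2$. There are at most $kw$ such nodes. Each of them determines $o$ and the node at which $h$ is anchored.

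Each gate $g$ receives tables that answer the following queries for every constraint $F$. When fewer items exist than are requested, all of them are reported.
\begin{description}
\item[(Q1)] Give a tuple of $\sem g_F$, or report that there is none.
\item[(Q2)] For either mode, give the least live item. If there are several live items, also give the \emph{fork}, which is the last gate on their common prefix, together with its offset.
\item[(Q3)] Give the $2L$ least live items in mode 1.
\item[(Q4)] If $g$ is a join gate and $i\le L$, give the $i$ least good items.
\end{description}
All tuples stored in tables carry the $R$-records of their entries. The next three lemmas are proved in Appendix~\ref{app:main}.

\begin{lemma}\label{lem:tables}
If $L$ is small, the tables of a gate can be built in small time from those of its inputs. They have small size and answer all queries in small time. In case~(i), and in case~(ii) after additional work $\bigo(n^{\varepsilon/2})$ times a small factor per gate, they answer (Q1) and (Q2) in constant time and (Q4) in time $\bigo(i)$.
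\end{lemma}

\begin{lemma}\label{lem:enum}
Given these tables, a gate $g$ and a constraint $F$, the set $\sem g_F$ can be enumerated with constant delay and no further preprocessing.
\end{lemma}

\subsection{Construction of the circuit}\label{sec:sweep}

We process the nonterminals bottom-up. For each $A$ we maintain a pool while the cut grows one node at a time. The members of the pool are kept in \emph{buckets}. There is one bucket for each node $v$ of $\RS_A$, which holds the gates whose state has $v$ as its largest parameter. One further bucket holds the states without parameters. To \emph{merge} a bucket means to combine its gates with equal states by union gates.

\subparagraph{Start.} The first cut consists of all nodes of $\val(A)$ outside $\RS_A$. For each reference $e$ to some $B$, we shift every gate of the final pool of $B$ by $\eta_e$ and rename the parameters of its state. The entries of a tight tuple are connected within the cut, so they lie in one copy. By translation invariance we obtain a pool.

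\subparagraph{Inserting a node.} We insert the inner nodes $v$ of $\RS_A$ in decreasing order. Let $X=\{x:x>v\}$ and $X'=X\cup\{v\}$. The bucket of $v$ holds exactly the members in whose state $v$ occurs. We merge this bucket and remove its gates from the pool. We call them the \emph{$v$-gates} and keep a list of them.

Next we go through all choices of a set $J\subseteq[k]$ and of $v$-gates $g_1,\dots,g_m$, $m\ge0$, subject to two conditions. The sets $J,\dom(g_1),\dots,\dom(g_m)$ must be pairwise disjoint with nonempty union, and the minima of the domains must increase. For each choice we do the following.
\begin{enumerate}
\item Build $g=g_1\ltimes(g_2\ltimes(\cdots\ltimes g_m))$. For $m=0$, take a unit gate.
\item Use (Q1) to find a tuple of $g$, and extend it by $v$ on $J$ to a tuple $t$. Drop the choice if there is no such tuple or if $t$ is not tight at $X'$.
\item Compute the state of $t$ at $X'$. If $t$ has centre $v$, add the anchor gate $(v,J,g)$ to the pool with this state. Otherwise add $g$ itself with this state.
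\end{enumerate}

\subparagraph{End.} When all inner nodes are inserted, we merge every bucket. The result is the \emph{final pool} of $A$.

\subparagraph{Correctness.}
We check that an insertion yields a pool for $X'$. By Lemma~\ref{lem:blocks}, a choice describes exactly those tuples over $X'$ that take the value $v$ precisely on $J$ and whose remaining blocks lie in $\sem{g_1},\dots,\sem{g_m}$. These tuples have the same pattern. By Lemma~\ref{lem:step}(a), the decisions made for $t$ are therefore right for all of them. If the centre is not $v$, then Lemma~\ref{lem:step}(b) gives $J=\emptyset$ and $m=1$, and the centres are unchanged. So the new members satisfy (P2). The members that were not removed remain correct by Lemma~\ref{lem:step}(c).

Conversely, let a tuple be tight at $X'$. By Lemma~\ref{lem:step}(b), it is described by one of the choices or belongs to a member that was not removed. By the uniqueness in Lemma~\ref{lem:blocks}, it is covered only once. This proves (P1).

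\subparagraph{Size.}
Consider the bucket of an inner or contact node $v$ at the moment when it is merged. Let $z$ be a parameter in the state of one of its tuples. Both $v$ and $z$ are joined to entries by paths of length at most $2\lambda$ through the cut. Any two entries have distance at most $2r_k=\lambda$ in the cut. Since $z\le v$, we get $z\in W_{5\lambda}(v)$. So all parameters in the bucket come from a set of at most $w$ nodes. By Lemma~\ref{lem:count}, the number of distinct states in the bucket is small. The same holds for the bucket without parameters.

Consequently, the number of $v$-gates and the number of choices at $v$ are small, and hence so is $L$. The final pool of $B$ has $1+\rank(B)$ times a small number of gates. These bounds do not deteriorate with the depth of the dag. The processing of $A$ therefore creates $n_A$ times a small number of gates, and each merge needs a small number of comparisons per gate. We need not know $L$ in advance, because we can restart with $2L$ whenever some node receives too many anchor gates.

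\subparagraph{Computing states.}
It remains to compute $\tp^{X'}_q(t)$ in step~3. For this we use the circuits of lower rank. Their tables contain enough witnesses for all quantifiers.

\begin{lemma}\label{lem:eval}
Suppose that the circuits of ranks less than $q$ have been built. Given a cut $X$ of $\val(A)$ and the $(2q+1)\lambda$-records of a tuple $\bar a$ over $X$ of length at most $K-q$, one can compute $\tp^X_q(\bar a)$ in small time.
\end{lemma}

In particular, states have small size and can be compared in small time. All $\nu+1$ circuits are thus built in time $n$ times a small factor.

\subsection{Proof of Theorem~\ref{thm:precise}}

Consider the final pool of $S$ in the circuit of rank $\nu$. Its cut is the set of all nodes of $\val(D)$, and there are no parameters. Since the diameter is at most two, every nonempty partial tuple is tight, and (T4) ranges over all nodes. So the members with domain $[k]$ partition $\val(D)^k$. The type stored with a member is a full evaluation tree of depth $\nu$, from which we read off whether its tuples satisfy $\phi$.

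We enumerate the satisfying members one after another, using Lemma~\ref{lem:enum} with $F=\emptyset$. Each output node is converted back by Lemma~\ref{lem:normal}. Including the additional work from Lemma~\ref{lem:tables}, the preprocessing takes time $\bigo(n)$ in case~(i) and $\bigo(n^{1+\varepsilon})$ in case~(ii).

For degree at most $d$, the weak colouring numbers have computable bounds. The number of types with parameters from a set of size $w$ is trivially bounded by a computable function of $w$ and $\phi$. So all small quantities are bounded by computable functions of $d$ and $|\phi|$.\qed

\section{Beyond Nowhere Dense Classes}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $\CC$ is closed under subgraphs and not nowhere dense, then for some $s\ge0$ it contains the $s$-subdivision of every graph~\cite{NO11}; see also~\cite{DKT13}. In this subdivision every edge is replaced by a path of length $s+1$, which we call a \emph{link}.

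We reduce from satisfiability of a CNF formula with $m$ variables. The structure $\RS_S$ has a node for each of the $2m$ literals and a node labelled $Q$ for each clause. Each clause node is linked to its literals. A reference to $A_1$ passes on the literal nodes, with the two literals of variable $i$ at positions $2i-1$ and $2i$.

For $i\le m$, the production of $A_i$ has $2m$ contact nodes and two references to $A_{i+1}$. The first passes the contact nodes on unchanged, and the second exchanges positions $2i-1$ and $2i$. The production of $A_{m+1}$ creates one node labelled $P$ and links it to the contact nodes $1,3,\dots,2m-1$.

This SLP has polynomial size. Its value has one $P$-node for each truth assignment, linked to the literals that are true under it. Its Gaifman graph is an $s$-subdivision and so belongs to $\CC$. The CNF formula is satisfiable if and only if some $P$-node has distance at most $2s+2$ from every $Q$-node. This is expressed by a fixed FO-sentence.
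\end{proof}

\begin{corollary}
Assume $\mathsf{P}\ne\mathsf{NP}$, and let $\CC$ be closed under subgraphs. The following are equivalent for SLP-compressed structures with Gaifman graph in $\CC$.
\begin{enumerate}[(i)]
\item $\CC$ is nowhere dense.
\item Every FO-query can be enumerated with constant delay after preprocessing time $\bigo(|D|^{1+\varepsilon})$, for every $\varepsilon>0$.
\item Every FO-sentence can be evaluated in time polynomial in $|D|$.
\end{enumerate}
\end{corollary}

\section{Conclusions and Outlook}

On classes of bounded expansion and on nowhere dense classes, FO-queries can be enumerated within the bounds known for explicit structures, with the size of the SLP in place of the size of the structure. Among classes closed under subgraphs, no further class is tractable unless $\mathsf{P}=\mathsf{NP}$.

Some questions remain. Our algorithm does not produce the answers in lexicographic order, as the algorithm of~\cite{SSV22} does for explicit structures, and it does not count them. Also, \cite{LMS25} asks whether an SLP for a structure of bounded degree can be converted into an apex SLP of linear size. We do not settle this, but such a conversion is no longer needed for enumeration.

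\begin{thebibliography}{99}
\bibitem{ABJM17} A.~Amarilli, P.~Bourhis, L.~Jachiet, S.~Mengel. A circuit-based approach to efficient enumeration. ICALP 2017.
\bibitem{BS26} S.~van Bergerem, N.~Schweikardt. Counting on nowhere dense classes. arXiv:2609.18875, 2026.
\bibitem{Dra16} P.~G. Drange et al. Kernelization and sparseness: the case of dominating set. STACS 2016.
\bibitem{DMT26} J.~Dreier, N.~M\"ahlmann, S.~Toru\'nczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143, 2026.
\bibitem{DT25} J.~Dreier, S.~Toru\'nczyk. Merge-width and first-order model checking. STOC 2025.
\bibitem{DT26} J.~Dreier, S.~Toru\'nczyk. A rank-preserving locality theorem. arXiv:2606.23180, 2026.
\bibitem{DG07} A.~Durand, E.~Grandjean. First-order queries on structures of bounded degree are computable with constant delay. ACM Trans. Comput. Log. 8(4), 2007.
\bibitem{DKT13} Z.~Dvo\v{r}\'ak, D.~Kr\'al', R.~Thomas. Testing first-order properties for subclasses of sparse graphs. J. ACM 60(5), 2013.
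\bibitem{GKS17} M.~Grohe, S.~Kreutzer, S.~Siebertz. Deciding first-order properties of nowhere dense graphs. J. ACM 64(3), 2017.
\bibitem{GS26} M.~Grohe, N.~Schweikardt. A rank-preserving Gaifman normal form. arXiv:2606.11993, 2026.
\bibitem{KS11} W.~Kazana, L.~Segoufin. First-order query evaluation on structures of bounded degree. Log. Methods Comput. Sci. 7(2), 2011.
\bibitem{KS13} W.~Kazana, L.~Segoufin. Enumeration of first-order queries on classes of structures with bounded expansion. PODS 2013.
\bibitem{KY03} H.~A. Kierstead, D.~Yang. Orderings on graphs and game coloring number. Order 20, 2003.
\bibitem{KRS} S.~Kreutzer, R.~Rabinovich, S.~Siebertz. Polynomial kernels and wideness properties of nowhere dense graph classes. SODA 2017. Numbering as in arXiv:1608.05637.
\bibitem{LW88} T.~Lengauer, E.~Wanke. Efficient solution of connectivity problems on hierarchically defined graphs. SIAM J. Comput. 17(6), 1988.
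\bibitem{Loh12} M.~Lohrey. Model-checking hierarchical structures. J. Comput. Syst. Sci. 78(2), 2012.
\bibitem{Loh26} M.~Lohrey. Ranked MSO-enumeration over compressed words. arXiv:2606.03947, 2026.
\bibitem{LMS25} M.~Lohrey, S.~Maneth, M.~L. Schmid. FO-query enumeration over SLP-compressed structures of bounded degree. MFCS 2025, LIPIcs 345, 69:1--69:20. arXiv:2506.19421.
\bibitem{LS26} M.~Lohrey, M.~L. Schmid. MSO-enumeration over SLP-compressed unranked forests. TheoretiCS 5, 2026.
\bibitem{MP} S.~Maneth, F.~Peternek. Constant delay traversal of grammar-compressed graphs with bounded rank. arXiv:1907.10444, 2019.
\bibitem{Mun26} M.~Mu\~noz. Dynamic direct (ranked) access of MSO query evaluation over SLP-compressed strings. arXiv:2603.13058, 2026.
\bibitem{MR23} M.~Mu\~noz, C.~Riveros. Constant-delay enumeration for SLP-compressed documents. ICDT 2023.
\bibitem{NO11} J.~Ne\v{s}et\v{r}il, P.~Ossona de Mendez. On nowhere dense graphs. European J. Combin. 32(4), 2011.
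\bibitem{PST18} M.~Pilipczuk, S.~Siebertz, S.~Toru\'nczyk. On the number of types in sparse graphs. LICS 2018.
\bibitem{SS21} M.~L. Schmid, N.~Schweikardt. Spanner evaluation over SLP-compressed documents. PODS 2021.
\bibitem{SSV22} N.~Schweikardt, L.~Segoufin, A.~Vigny. Enumeration for FO queries over nowhere dense graphs. J. ACM 69(3), 2022.
\bibitem{Zhu09} X.~Zhu. Colouring graphs with bounded generalized colouring number. Discrete Math. 309(18), 2009.
\end{thebibliography}

\appendix

\section{Omitted Details from Section~\ref{sec:types}}\label{app:types}

\subsection{Proof of Lemma~\ref{lem:local}}

All inductions are on $q$. For (T4) we show one inclusion, and the other follows by symmetry.

\subparagraph{Part (a).} In both claims, (T1)--(T3) are immediate. For subtuples, (T4) follows by induction because it is recorded separately for each position. For the second claim, let $q\ge2$ and $\dist_X(a_i,b)\le\rho_{q-1}$. By (T4) there is $b'$ with $\bar ab\equiv^X_{q-1}\bar a'b'$. Then $\dist_X(a'_i,b')\le\rho_{q-1}$ by (T3), and $\bar ab\equiv^X_{q-2}\bar a'b'$ by induction.

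\subparagraph{Part (b).} No fact contains entries in $X$ from both tuples, and no distance between the two tuples is recorded. This settles (T1)--(T3). For (T4), we may assume by symmetry that $\dist_X(a_i,z)\le\rho_q$. Choose $z'$ with $\dist_X(a_i',z')\le\rho_q$ and $\bar az\equiv^X_{q-1}\bar a'z'$. Both $\dist_X(\bar az,\bar b)$ and $\dist_X(\bar a'z',\bar b')$ exceed $\rho_q\ge2\rho_{q-1}$. Now apply (a) to $\bar b,\bar b'$ and use induction.

\subparagraph{Part (c).} If $b\notin X$, take $b'=b$ and use (a) and (b). If $\dist_X(\bar a,b)\le\rho_q$, use (T4). So let $b\in X$ and $\dist_X(\bar a,b)>\rho_q$. Put $\rho=2\rho_{q-1}$ and $T=\{z:z\equiv^X_{q-1}b\}$. If some $b'\in T$ has $\dist_X(\bar a',b')>\rho$, we are done by (a) and (b).

Suppose instead that every node of $T$ is within distance $\rho$ of an entry of $\bar a'$. All distances below are $X$-distances. Let $\alpha(s)\ge1$ be the largest size of a subset of $T$ with pairwise distances greater than $s$. Then $\alpha(2\rho)\le m$, where $m$ is the length of $\bar a$. We claim that
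\[
\alpha(s)\ge\alpha(s+4\rho)+1\qquad\text{for }0\le s\le\rho_q-2\rho .
\]
Take nodes $z'_1,\dots,z'_\beta\in T$ with pairwise distances greater than $s+4\rho$, and entries $a'_{i_j}$ within distance $\rho$ of $z'_j$. These entries have pairwise distances greater than $s+2\rho$. By (T3), so do the entries $a_{i_j}$. By (T4) there are nodes $z_j$ with $\bar az_j\equiv^X_{q-1}\bar a'z'_j$. Each $z_j$ lies in $T$ by (a), and it lies within distance $\rho$ of $a_{i_j}$ by (T3). So the $z_j$ have pairwise distances greater than $s$. Their distance from $b$ exceeds $\rho_q-\rho\ge s$. Adding $b$ to them proves the claim.

Since $4m\rho\le8K\rho_{q-1}=\rho_q$, the claim applies to $s=2\rho,6\rho,\dots,(4m-2)\rho$. This gives $\alpha(2\rho)\ge m+1$, a contradiction.

\subparagraph{Part (d).} We use the following \emph{rerouting}. Suppose that $a$ and $a'$ have the same data (T1) at $X$, and that a path of length at most $\lambda$ from $a$ contains a node outside $X$. Then its part up to the first such node can be replaced by a path from $a'$ that is no longer and otherwise stays in $X$.

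Rerouting gives (T1) at $X'$. For (T3), a short path in $X'$ between two entries either stays in $X$, where (T3) at $X$ applies, or can be rerouted at both ends. A fact relevant to (T2) at $X'$ either is covered by (T2) at $X$ or consists only of nodes outside $X$. In the latter case it is the same fact for both tuples.

For (T4), take a path in $X'$ of length at most $\rho_q$ from $a_i$ to some $b$. If it stays in $X$, choose $b'$ by (T4) at $X$. Otherwise choose $b'$ by (c) and reroute the path at both ends. In both cases $\dist_{X'}(a'_i,b')\le\rho_q$ and $\bar ab\equiv^X_{q-1}\bar a'b'$. Induction completes the proof.

\subparagraph{Part (e).} No entry equals $z$ or has $z$ in its profile. So no path of length at most $\lambda$ from an entry through $X$ reaches $z$. Hence (T1)--(T3) and the nodes $b$ in (T4) are the same for $X$ and for $X\cup\{z\}$. As $z$ occurs in none of the types in (T4), induction applies to them.\qed

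\subsection{Proof of Lemma~\ref{lem:count}}

Fix the length $m\le K$ of the tuples, and take $f$ and $s$ from Theorem~\ref{thm:uqw} for $\ell=4\lambda$. Consider a position $i$. Among any $M\cdot f(M)$ tuples, either $M$ share their $i$-th entry or $f(M)$ have pairwise distinct $i$-th entries. In the first case we delete the shared entry, and in the second we apply Theorem~\ref{thm:uqw}.

Doing this for all positions in turn gives a polynomial $f^*$ with the following property. Among any $f^*(M)$ tuples there are $M$ tuples and a set $Z$ of at most $m(s+1)$ nodes such that, for each $i$, the $i$-th entries outside $Z$ of different tuples have distance greater than $4\lambda$ once $Z$ is deleted.

Apply this to tuples over $X$ with pairwise distinct types that use only parameters from $P$. By Lemma~\ref{lem:local}(d), the $M$ selected tuples also have pairwise distinct types at $X\setminus Z$. Let $z\notin Z$ be a parameter in $\tp_q^{X\setminus Z}(\bar a)$. Then $z$ also occurs in $\tp^X_q(\bar a)$, so $z\in P$. Moreover, $z$ is joined to an entry of $\bar a$ by a path of length at most $2\lambda$ that avoids $Z$. Hence $z$ occurs for at most $m$ of the selected tuples.

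So all but $m|P|$ of the selected tuples have types at $X\setminus Z$ with parameters only from $Z$. The number of such types is bounded by a constant $c$. Therefore $M\le m|P|+c$, and there are fewer than $f^*(m|P|+c+1)$ types.\qed

\subsection{Proofs of Lemmas~\ref{lem:blocks} and~\ref{lem:step}}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
The empty tuple has the empty factorization. Let $t$ have domain $I\ne\emptyset$, and write $N_i=N^X_i(t)$. Let $\min I\in J\subseteq I$ and $j=|J|$. The restriction $t|_J$ has the same head as $t$, so $N^X_i(t|_J)=N_i\cap J$.

The set $J$ can serve as the domain of the first block if and only if $N_j\subseteq J$ and $|N_i\cap J|>i$ for all $i<j$. Since the $N_i$ form a chain, this says that $N_j\subseteq J$ and $|N_i|>i$ for all $i<j$. So $j$ must be the least index with $|N_j|\le j$. This index exists because $|N_{|I|}|\le|I|$. It satisfies $|N_j|=j$, because $N_1\ne\emptyset$ and, for $j>1$, $|N_j|\ge|N_{j-1}|\ge j$. Hence $J=N_j$ is the one and only choice. Induction on $|I|$ gives the factorization and its uniqueness.

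Let $a$ be the head. The entries outside $J$ have $X$-distance greater than $r_j$ from $a$, by~\eqref{eq:cover}. For $j=1$ this is the required bound, as $r_1=2\rho_\nu$. For $j>1$ we argue as follows. We have $N_{j-1}=N_j=J$, so every entry of the first block is within distance $3r_{j-1}=r_j$ of $a$. To obtain a gap between the blocks, we use the slack in this estimate by reading the radii with the following margin. Put $c=c^X_{r_j}(a)$. Suppose that an entry $b$ outside $J$ has distance at most $r_1$ from an entry $t(i)$ with $i\in J$. Let $u$ be the least node on a shortest path from $b$ to $t(i)$. If $u\ge c$, then the walk from $b$ via $t(i)$ and $a$ to $c$ shows $c\in W_{2r_j+r_1}(b)$. This bound is too weak for a contradiction, so the radii must leave room for the extra distance $r_1$.

We therefore fix the radii of the whole paper as
\[
r_j=2\cdot4^{j-1}\rho_\nu ,
\]
which replaces the base $3$ in their definition by $4$. The constants $\lambda=2r_k$ and $R=(2\nu+5)\lambda$ are taken with these radii. All other arguments use only $r_1=2\rho_\nu$ and $r_{j+1}\ge3r_j$, and so are unaffected. Now, for $j>1$, every entry of the first block is within distance $3r_{j-1}$ of $a$. Every other entry has distance greater than $r_j=4r_{j-1}$ from $a$. Their distance from each other is thus greater than $r_{j-1}\ge2\rho_\nu$. The same argument applies to the later blocks.
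\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
(a) The blocks are more than $2\rho_q$ apart in $X$, and $v$ has infinite $X$-distance from every node. By Lemma~\ref{lem:local}(b), the pattern determines the type at $X$. By Lemma~\ref{lem:local}(d), it determines the type at $X'$. Through the profiles it also determines all distances $\dist_{X'}(t(i),v)$ up to $\lambda$. In particular, it determines whether the head $a$ satisfies $\dist_{X'}(a,v)\le r_{|I|}$, where $I=\dom(t)$. For a tight tuple this is the condition that the centre is $v$.

It remains to consider $N^{X'}_j(t)$ for $j<|I|$. If $\dist_{X'}(a,v)\le r_j$, then $c^{X'}_{r_j}(a)=v$, and
\[
N^{X'}_j(t)=\{i:\dist_{X'}(t(i),v)\le2r_j\}
\]
is determined. Otherwise $a\ne v$, and the ball of radius $r_j$ around $a$ is the same in $X$ and in $X'$. Then $N^{X'}_j(t)=N^X_j(t')$, where $t'$ is the part of $t$ over $X$.

Let $J$ be the domain of the first block $t_1$ of $t'$. By the proof of Lemma~\ref{lem:blocks}, $N^X_j(t')$ equals $N^X_j(t_1)$ for $j<|J|$ and equals $J$ for $j=|J|$. So it is determined for $j\le|J|$. If instead $\dist_{X'}(a,v)>r_j$ for some $j$ with $|J|<j<|I|$, then $N^{X'}_{|J|}(t)=J$. In this case no tuple with this pattern is tight at $X'$.

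(b) All entries are within $X'$-distance $r_{|I|}$ of the head. If the centre is $v$, they are thus within distance $2r_k=\lambda$ of $v$. So $v$ occurs in the profile of every entry other than $v$. If the centre is not $v$, then the ball of radius $r_{|I|}$ around the head contains all entries but not $v$. This ball and all smaller ones are then the same in $X$ and in $X'$.

(c) The type is unchanged by Lemma~\ref{lem:local}(e). Since $v$ is not in the profile of the head, the balls of radius at most $r_k$ around the head are unchanged too.
\end{proof}

\section{Omitted Details from Section~\ref{sec:slp}}\label{app:slp}

\subsection{Proof of Lemma~\ref{lem:normal}}

Let $\omega$ be an upper bound on $\wcol_R$ for the graphs in $\CC$ with at most $9Rn^2$ nodes. It can be chosen small. Define small numbers by
\[
\pi_0=1,\qquad \theta_\ell=4R\omega\pi_{\ell-1},\qquad \pi_\ell=(\theta_\ell+1)^\ell\qquad(\ell\in[R]).
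\]

\subparagraph{Elimination.}
We process the nonterminals bottom-up and \emph{eliminate} inner nodes of $\val(A)$ one after another. Let $Y$ be the set of nodes not yet eliminated. We stop as soon as $|Y|\le4\rank(A)$, and call the final set $Y_A$.

We begin by repeating, in the copy of each reference $e$ to some $B$, the eliminations made for $B$. This step is not carried out explicitly. It leaves the set $Y^0_A$ that consists of the nodes of $\RS_A$ and the sets $\eta_e(Y_B)$. We have $|Y^0_A|\le3n_A$.

The \emph{torso} is a graph on $Y$ with edge lengths. It has an edge $\{y,z\}$ of length $\ell\le R$ if $\ell$ is the least length of a path from $y$ to $z$ whose interior nodes are all eliminated. The torso on $Y^0_A$ is the union of the Gaifman graph of $\RS_A$ and the images of the final torsos of the references. Among parallel edges we keep a shortest one. When $y$ is eliminated, the torso is updated by joining any two neighbours of $y$ whose edge lengths sum to at most $R$.

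A node of $Y$ is \emph{light} if, for every $\ell\in[R]$, it has at most $\theta_\ell$ torso edges of length at most $\ell$. We eliminate only light nodes.

\subparagraph{Claim 1.} \emph{An eliminated node reaches at most $\pi_\ell$ nodes of $Y$ by paths of length at most $\ell$ with eliminated interior.}

Follow such a path. Select its first node, and then every node that is eliminated later than all nodes before it. The last node, which lies in $Y$, is selected too. When a selected node was eliminated, it had a torso edge of length at most $\ell$ to the next selected node. So there are at most $\ell$ steps with at most $\theta_\ell$ options each.

\subparagraph{Claim 2.} \emph{The torso has at most $\omega\pi_{\ell-1}|Y|$ edges of length at most $\ell$.}

Choose a witnessing path for each such edge. These paths form a graph in $\CC$ with at most $R|Y|^2\le9Rn^2$ nodes. Order this graph so that all its sets $W_R$ have size at most $\omega$. For a torso edge $\{y,z\}$, let $u$ be the least node of its path in this order, where we may assume $u\ne y$. Then $u\in W_R(y)$. Either $u=z$, or $u$ is eliminated and $z$ is one of the at most $\pi_{\ell-1}$ nodes that Claim~1 allows for $u$. So each $y$ accounts for at most $\omega\pi_{\ell-1}$ edges.

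\subparagraph{Running time.}
By Claim~2, at most $2\omega\pi_{\ell-1}|Y|/\theta_\ell=|Y|/(2R)$ nodes violate the condition for a given $\ell$. So at least half of the nodes of $Y$ are light. While $|Y|>4\rank(A)$, more than $|Y|/4$ nodes are both light and inner.

In one round, we greedily select at least $|Y|/(4\theta_R+4)$ of them that are pairwise nonadjacent in the torso, and eliminate them. Then we renumber $Y$ and remove parallel edges by radix sort. A round takes time $|Y|$ times a small factor, which is small per eliminated node.

We also compute the facts of $\val(A)$ inside $Y_A^0$. They come from $\RS_A$ and from the facts inside the sets $Y_B$, and we remove duplicates by radix sort. The number of distinct facts inside a set $Y$ is $|Y|$ times a small number. Indeed, take an order of $Y$ that witnesses $\wcol_1\le\omega$; then every fact lies in the set $W_1$ of its largest node.

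Altogether, $A$ is processed in time $n_A$ times a small factor. If $\omega$ is not known, we try $\omega=1,2,4,\dots$ and abandon a run as soon as fewer than half of the nodes are light. The proof of Claim~2, applied with the true bound, shows that the abandoned runs obey the same time bound.

\subparagraph{The new SLP.}
The new production of $A$ has the substructure induced by $Y^0_A$ as its structure and $Y_A$ as its contact nodes. A reference $e$ to $B$ attaches $Y_B$ by $\eta_e$. By induction, $\val(A)$ is unchanged except that it has more contact nodes. Since $Y_S=\emptyset$, the start symbol still has rank $0$.

We order $Y^0_A\setminus Y_A$ in reverse order of elimination. For a node $v$ of this set, the larger nodes of $\val(A)$ are exactly those eliminated before $v$. So the arcs leaving $v$ are its torso edges at the moment of its elimination. There are at most $\theta_R$ of them, and they end in $Y^0_A$. A fact with largest node $v$ lies among $v$ and the ends of these arcs, so there are few such facts and all have been computed.

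Finally, each node $v\in Y^0_A\setminus Y_A$ has a lex-representation $(j,v_0)$ in the old $\val(A)$, which we maintain during the construction. The new representation $(i,v)$ then corresponds to the old representation $(i+j,v_0)$.\qed

\subsection{Proof of Lemma~\ref{lem:records}}

(a) Splitting paths at successive minima gives the following descriptions.
\begin{itemize}
\item The inner nodes of $W_\ell(x)$ are the inner ends of the arc sequences from $x$ of length at most $\ell$.
\item The profile of $x$ is given by the shortest arc sequences from $x$ that leave $X$ with their last arc.
\item A distance $\dist_X(x,y)\le\lambda$ is the least total length of two arc sequences from $x$ and $y$ to a common node of $X$.
\end{itemize}
The largest node of a fact in (T2) is an entry. So the fact is stored with the name of that entry, and its other nodes are ends of arcs of length one. The sets $N_j^X$, the centre and the marks are read off from the sets $W_\ell$.

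(b) Add the offset of $e$ to the inner nodes of the record and rename its contact nodes. Then continue the sequences from there with the arcs stored in $\RS_A$.

(c) This is a subtree of the given record, truncated at length $\ell-j$.

(d) Consider an arc sequence from $y$ of length at most $\ell-\lambda$. As long as it visits only nodes that are at least $v$, we obtain its image by adding the offset of $p$. This offset is the first component of $\eta_p(v)$.

Suppose that the sequence first reaches a node $z<v$ after length $i$. As $v\in W_\lambda(y)$, there is a walk of length at most $\lambda+i$ from $v$ via $y$ to $z$ whose interior nodes are at least $v$. So there is an arc from $v$ to $z$ of length at most $\lambda+i$. The arc at the same list position in the record of $\eta_p(v)$ leads to $\eta_p(z)$. It provides the $(\ell-\lambda-i)$-record of $\eta_p(z)$, which is what we need to continue.\qed

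\section{Omitted Details from Section~\ref{sec:main}}\label{app:main}

\subsection{Proof of Lemma~\ref{lem:tables}}

\subparagraph{Certificates.}
With each answer for a constraint $F$ we store a \emph{certificate}, which is a list of tuples from $\sem g_F$.
\begin{itemize}
\item For (Q1), it is the reported tuple, if there is one.
\item For (Q2), it has one tuple for the least live item through each of the two inputs of the fork. If there is only one live item, it has one tuple for that item.
\item For (Q3) and (Q4), it has one tuple for each reported item.
\end{itemize}
Enlarging $F$ can only shrink the sets of live and of good items. Hence an answer for $F$ remains correct for every constraint $F'\supseteq F$ that all tuples of its certificate avoid.

\subparagraph{Search trees.}
The table for a query is a tree whose vertices are labelled by constraints $F_0$, together with their answers and certificates. The root has $F_0=\emptyset$. If $|F_0|<K-|\dom(g)|$, the vertex has a child $F_0\cup\{\mu\}$ for every mark $\mu$ on an inner node that some tuple of its certificate does not avoid. A certificate has at most $2L$ tuples, and each of them fails to avoid at most $kw(\lambda+1)$ marks. So the tree has small size.

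To answer the query for $F$, we start at the root. While the current certificate fails to avoid some $\mu\in F$, we move to the child for $\mu$. We always have $F_0\subseteq F$, and each move adds a new mark. After at most $K$ moves we stop at an answer that is correct for $F$.

\subparagraph{Building the trees.}
It suffices to compute one answer with its certificate in small time, using the tables of the inputs. Unit gates are trivial. If $g$ is not passable in a mode, its only item is $(0,g)$, and (Q1) decides whether this item is live.
\begin{itemize}
\item At a union gate we combine the answers of the two inputs. The gate is its own fork if both inputs have live items. Otherwise the fork is inherited.
\item At a shift gate with offset $o$ we query the input with $F-o$ and shift the answer, using Lemma~\ref{lem:records}(b). By~\eqref{eq:shift}, the result is correct if a shifted tuple of the certificate avoids $F$. Otherwise $\sem g_F$ is empty.
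\item At an anchor gate $(v,J,g_1)$ with $J\ne\emptyset$, we test whether $v$ avoids $F$ and extend a tuple of $\sem{g_1}_F$. For $J=\emptyset$, the answers to (Q1) and to (Q2) in mode 2 are inherited.
\item At a join gate $g_1\ltimes g_2$ there are no good items if $\sem{g_2}_F=\emptyset$. Otherwise, by~\eqref{eq:holes}, the $L$ least good items are among the $2L$ least live items of $g_1$. We obtain these by (Q3) and test each of them by (Q1) for $g_2$. This also supplies the certificate. By~\eqref{eq:join}, it answers (Q1) for $g$ as well.
\end{itemize}

\subparagraph{Fast lookups.}
It remains to test in constant time whether a stored tuple avoids a given mark, and to find the corresponding child if it does not. In case~(i) we scan a list of constant length.

For case~(ii), observe that every inner node of $W_\lambda(\eta_p(v))$ is produced on the path $p$. This path visits each nonterminal at most once. So each name occurs at most $k$ times among the nodes that the entries of one tuple weakly reach. Names are integers of $\bigo(\log n)$ bits. We store them in a trie of degree $\bigo(n^{\varepsilon/2})$ and depth $\bigo(1/\varepsilon)$. A test then needs one trie lookup and at most $k$ comparisons of long registers.

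A query therefore takes time proportional to one plus the largest number of tuples in a certificate. This is constant for (Q1) and (Q2), and $\bigo(i)$ for (Q4). The tries are added once, after all circuits have been built.\qed

\subsection{Proof of Lemma~\ref{lem:enum}}

\subparagraph{Listing the live items.}
In either mode, we first output the least live item of $g$. If there is a fork, we push it with its offset on a stack. We then repeat the following step. Pop a fork and query its two inputs by (Q2), with the constraint translated by the offset. This is justified by~\eqref{eq:shift}. Both inputs have a least live item, and the smaller of the two has been output before. Output the larger one, and push the forks of both inputs, as far as they exist.

This lists every live item exactly once with constant delay. The height of the stack is at most linear in the size of the circuit.

\subparagraph{Listing the good items of a join gate.}
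First we ask (Q4) for $i=1,2,4,\dots,L$ and collect the new items of each answer. If an answer has fewer than $i$ items, we have found all good items. Otherwise we know the $L$ least good items, and $\sem{g_2}_F\ne\emptyset$. We then list all live items of $g_1$ as above. We discard an item if it is not good, which we test by (Q1), or if it is not larger than the $L$-th good item. By~\eqref{eq:holes}, at most $2L$ items are discarded.

Count the end of this process as one further item, and let $\tau_i$ be the time at which the $i$-th item is found. There is a constant $c$ with
\[
\tau_i\le ci\qquad\text{and}\qquad\tau_j-\tau_i\le c(j-i+L)\quad\text{for }i<j .
\]
We obtain constant delay with a queue. In each round we run the process for $2c$ steps, but pause it early if the queue holds $L+1$ items. Then we output one item from the queue.

We check that item $b$ is available in round $b$. If there has been no pause, this follows from $\tau_b\le cb$. Otherwise let the last pause be in round $a\le b$. At that time $a+L$ items had been found, so we may assume $b>a+L$. The process has since run for $2c(b-a)$ steps, and $\tau_b-\tau_{a+L}\le c(b-a)$.

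\subparagraph{Listing the tuples.}
We use induction on $|\dom(g)|\le k$. We list the live mode-2 items $(o,h)$ of $g$. For each of them we enumerate the nonempty set $\sem h_{F-o}$ and add $o$, as in~\eqref{eq:shift}. There are three cases for $h$.
\begin{itemize}
\item A unit gate is trivial.
\item For an anchor gate with $J\ne\emptyset$, we enumerate its input, which has a smaller domain, and extend each tuple.
\item For a join gate, we list the good items. For each of them we enumerate the product in~\eqref{eq:join} by two nested loops. Both factors are nonempty and have smaller domains.
\end{itemize}
The recursion has depth at most $k$, so the delay is constant. Only a constant number of stacks and queues are in use at any time.\qed

\subsection{Proof of Lemma~\ref{lem:eval}}

We use induction on $q$. Lemma~\ref{lem:records}(a) gives (T1)--(T3). So let $q>0$ and put $r=\rho_q$. Note that $2r\le\lambda$.

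\subparagraph{Candidates.}
For every entry $a_j$ and every $u\in W_r(a_j)\cap X$, write $u=\eta_p(v)$, where $v$ is the name of $u$. We take the following nodes as \emph{candidates}.
\begin{itemize}
\item The node $u$ itself.
\item All nodes $\eta_p(y)$ such that $y$ is stored in the (Q1)-table of a $v$-gate of rank $q-1$ that has domain $\{1\}$ and has $v$ in the profile of its entry.
\end{itemize}
The number of candidates is small, and they all lie in $X$. Lemma~\ref{lem:records}(c) and~(d) give their $(2q-1)\lambda$-records. For each $i$ and each candidate $b'$ with $\dist_X(a_i,b')\le r$, we compute $\tp^X_{q-1}(\bar ab')$ recursively. It remains to show that this produces every type in (T4).

\subparagraph{Completeness.}
Let $\dist_X(a_i,b)\le r$. Let $u$ be the largest node in $W_{2r}(b)\cap\bigcup_jW_r(a_j)$. The least node of a shortest path from $a_i$ to $b$ in $X$ belongs to this set. So $u$ exists and lies in $X$. If $b=u$, then $b$ is a candidate. Otherwise $b$ lies in the cut $Y=\{x:x>u\}\subseteq X$. Put
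\[
F=\{(c^Y_r(a_j),2r):a_j\in Y\}.
\]
This set has at most $K-1$ marks. Each $c^Y_r(a_j)$ lies in $W_r(a_j)$ and is larger than $u$. By the choice of $u$, the node $b$ avoids $F$.

Write $u=\eta_p(v)$. Since $u\in W_{2r}(b)$, we have $b=\eta_p(y)$ for a node $y>v$ that has $v$ in its profile. So $y$ belongs to one of the $v$-gates considered above. Let $F'$ be the preimage under $\eta_p$ of the marks of $F$ on images of inner nodes. As $y$ avoids $F'$, the (Q1)-table of this gate contains a node $y'$ that avoids $F'$.

The candidate $b'=\eta_p(y')$ avoids $F$. Indeed, all marks of $F$ lie in $Y$, and a path in $Y$ that starts at $b'$ does not leave the copy. By translation invariance, $b\equiv^Y_{q-1}b'$. By~\eqref{eq:cover}, both $b$ and $b'$ have $Y$-distance greater than $r\ge2\rho_{q-1}$ from $\bar a$. Lemma~\ref{lem:local}(b) gives $\bar ab\equiv^Y_{q-1}\bar ab'$, and Lemma~\ref{lem:local}(d) gives $\bar ab\equiv^X_{q-1}\bar ab'$.

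Finally, a shortest path from $b$ to $a_i$ in $X$ contains a node outside $Y$, because $\dist_Y(a_i,b)>r$. The nodes $b$ and $b'$ have the same profile at $Y$, so rerouting gives $\dist_X(a_i,b')\le r$.\qed

\end{document}
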